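\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\e}{{\bf e}}
\newcommand{\oo}{\overline\omega_N}

\title{Min-Max Polarization for All Sharp Configurations\\ on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$-point configurations on $S^d$ whose potential has the least possible maximum over the sphere. For potential functions that are completely monotone in the squared distance, the known solutions are the tight spherical designs and the $600$-cell. We prove that every sharp configuration is a solution, even among configurations with unequal charges, and that its potential is largest at its own points. We also treat the $288$-point Kerdock configuration on $S^{15}$. We then consider sums of $s$-th powers of distances with $s>2$, where minimal energy no longer gives the required bound. We extend the optimality of sharp configurations from $0<s<2$ to $0<s<6$ and show that it does not extend to the next interval $6<s<8$: a sharp configuration of $325$ points on $S^{51}$ is not even locally optimal for $7\le s<8$.
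\end{abstract}

\section{Introduction and setting of the problem}

Let $S^d$, $d\ge1$, be the unit sphere in $\RR^n$, where $n=d+1$ throughout. Given a continuous function $f:[0,4]\to\RR$ and a configuration (multiset) $\omega_N=\{\x_1,\ldots,\x_N\}\subset S^d$, put
$$
p_f(\x,\omega_N):=\sum_{i=1}^Nf\left(|\x-\x_i|^2\right),\qquad
Q_f(\omega_N;S^d):=\max_{\x\in S^d}p_f(\x,\omega_N).
$$
We are concerned with two problems.

\begin{problem}\label{P1}
For a given $\omega_N$, locate the absolute maxima of the potential $p_f(\cdot,\omega_N)$ on $S^d$.
\end{problem}

\begin{problem}[min-max polarization]\label{P2}
For a given $N$, find the configurations $\omega_N$ that minimize $Q_f(\omega_N;S^d)$.
\end{problem}

Replacing $f$ by $-f$ turns Problem \ref{P2} into the max-min polarization problem; see \cite[Chapter 14]{BHS} for a survey. The standard potential functions are the \emph{completely monotone} ones, those with $(-1)^kf^{(k)}\ge0$ on $(0,4]$ for all $k\ge0$. Up to an additive constant, they give the Gaussian kernels and the kernels $-|\x-\y|^s$, $0<s<2$.

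For powers of the distance, Stolarsky \cite{Sto1,Sto2} and Nikolov and Rafailov \cite{NR1,NR2} solved Problem \ref{P1} for regular polygons, simplices, cross-polytopes, and cubes, and Problem \ref{P2} for three points on the circle. Borodachov \cite{Bor} solved both problems, for completely monotone $f$, for those sharp configurations (Definition \ref{sharpdef}) which are antipodal or are designs of even strength; that is, for tight designs. He showed that their potential is largest at their own points and then applied the theorem of Cohn and Kumar \cite{CK} that sharp configurations are \emph{universally optimal}: they minimize the energy $\sum_{i\ne j}f(|\x_i-\x_j|^2)$ for every completely monotone $f$. Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{BDHSS1} added the $600$-cell. Tight designs and the $600$-cell are the exact solutions listed in \cite{kk}. The absolute \emph{minima} of the potentials of most known sharp configurations are described in \cite{BDHSS2,pairs}.

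The argument in \cite{Bor} majorizes the potential function by a polynomial whose potential is constant. For a sharp configuration that is not tight, the required polynomial has degree one more than the strength of the design. We control the extra term by Bessel's inequality and so remove the tightness assumption. The same device applies to the universally optimal configuration of Cohn, de Laat, and Leijenhorst \cite{CLL}, which is not sharp.

Our second aim is to go beyond the range $0<s<2$ of \cite[Corollary 2.6]{Bor} for sums of powers of distances. The bound in \cite{Bor} comes from averaging the potential of a competitor over the competitor's own points, which gives its energy. This cannot work for $s>2$, since the energy $\sum_{i,j}|\x_i-\x_j|^s$ is smallest when all points coincide and is made large by two antipodal clusters. We average instead over a M\"obius image or a linear image of the competitor. This settles the intervals $2<s<4$ and $4<s<6$. A counterexample shows that the corresponding statement for $6<s<8$ is false.

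\section{Main results}

A configuration is a \emph{spherical $k$-design} \cite{DGS} if every polynomial of degree at most $k$ has the same average over it as over $S^d$.

\begin{definition}[\cite{CK}]\label{sharpdef}
A set $\oo\subset S^d$ of $N$ points is \emph{$m$-sharp} if it is a spherical $(2m-1)$-design and the dot products of its distinct points take exactly $m$ values.
\end{definition}

We begin with Problem \ref{P1}.

\begin{theorem}\label{max}
Let $d,m\ge1$, and let $f\in C[0,4]\cap C^{2m}(0,4]$ have a non-negative and non-increasing derivative $f^{(2m)}$ on $(0,4]$. Then the potential $p_f(\cdot,\oo)$ of any $m$-sharp configuration $\oo\subset S^d$ attains its absolute maximum at every point of $\oo$. If $f^{(2m)}$ is strictly decreasing, there are no other points of absolute maximum.
\end{theorem}

The sign condition cannot be dropped unless $\oo$ is a $2m$-design. Indeed, otherwise the potential for $f(t)=-t^{2m}$ is not constant and, by the theorem applied to $-f$, is smallest on $\oo$.

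A \emph{weighted $N$-point configuration} $(\y_i,\lambda_i)$ consists of points $\y_1,\ldots,\y_N\in S^d$, not necessarily distinct, and weights $\lambda_i\ge0$ with sum $1$.

\begin{theorem}\label{pol}
Let $f$ be as in Theorem \ref{max}, and suppose also that $(-1)^kf^{(k)}\ge0$ on $(0,4]$ for $1\le k\le2m-1$. Then every $m$-sharp configuration $\oo\subset S^d$ solves Problem \ref{P2}. Moreover,
\begin{equation}\label{mainineq}
\max_{\x\in S^d}\sum_{i=1}^N\lambda_if\left(|\x-\y_i|^2\right)\ge\frac1N\,Q_f(\oo;S^d)
\end{equation}
for every weighted $N$-point configuration. If $f^{(2m)}>0$ on $(0,4)$, equality holds if and only if
\begin{equation}\label{eqcase}
\begin{gathered}
\lambda_1=\cdots=\lambda_N=1/N,\ \text{ and }\ \{\y_1,\ldots,\y_N\}\text{ is $m$-sharp}\\
\text{with the same dot products as }\oo.
\end{gathered}
\end{equation}
\end{theorem}

Both theorems apply to every $f$ that is continuous on $[0,4]$ and completely monotone on $(0,4]$ up to a constant. Thus Theorem \ref{pol} contains \cite[Theorem 2.5]{Bor}. Among the configurations in \cite[Table 1]{CK}, the new cases are the regular simplices with $3\le N\le n$, the configurations with
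$$
(n,N)=(5,16),\ (21,162),\ (22,100),\ (22,891),
$$
and the infinite family from generalized quadrangles \cite{CGS},
\begin{equation}\label{GQ}
(n,N)=\left(q(q^2-q+1),\,(q+1)(q^3+1)\right),\qquad q\ge3\text{ a prime power}.
\end{equation}

Two orthonormal bases of $\RR^n$ are \emph{unbiased} if all dot products between them equal $\pm1/\sqrt n$. By a \emph{Kerdock configuration} we mean the $N=n(n+2)$ vectors obtained from $n/2+1$ pairwise unbiased bases by adjoining their negatives. Such configurations exist when $n$ is a power of $4$.

\begin{theorem}\label{ker}
Let $f$ be continuous on $[0,4]$ and completely monotone on $(0,4]$. Then the potential of a Kerdock configuration attains its absolute maximum at every point of the configuration. The Kerdock configuration of $288$ points on $S^{15}$ solves Problem \ref{P2}.
\end{theorem}

The sharp configurations, the $600$-cell, and these $288$ points are all the universally optimal spherical configurations that we know of. By Theorems \ref{pol} and \ref{ker} and \cite{BDHSS1}, each of them solves Problem \ref{P2} for all such $f$.

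\begin{remark}
This is not a formal consequence of universal optimality, because the implication fails in the projective plane. The three coordinate axes and the four diagonals of the cube are universally optimal in $\RR P^2$ \cite{CW}. The kernel $(\x\cdot\y)^4$ is completely monotone in the squared chordal distance $1-(\x\cdot\y)^2$. For it, these seven lines have potential $\frac43+\frac19(x_1^4+x_2^4+x_3^4)$, with maximum $\frac{13}9$. The seven lines through $(0,0,1)$ and $\frac1{\sqrt5}(2\cos\frac{k\pi}3,2\sin\frac{k\pi}3,1)$, $0\le k\le5$, have potential $\frac{36}{25}-\frac15x_3^4$, and $\frac{36}{25}<\frac{13}9$.
\end{remark}

We turn to sums of powers of distances. For a design of sufficient strength, such a sum is constant when $s=2,4,6$. As $s$ passes these values, the points of a sharp configuration change from minima to maxima and back, so the min-max and max-min problems alternate.

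\begin{theorem}\label{pow}
Let $\oo=\{\x_1,\ldots,\x_N\}\subset S^d$ be $m$-sharp, and let $(\y_i,\lambda_i)$ be any weighted $N$-point configuration.

{\rm(a)} If $2<s<4$, or $s\ge4m$, or $\oo$ is antipodal and $s>4m-2$, then
$$
\max_{\x\in S^d}\sum_{i=1}^N\lambda_i|\x-\y_i|^s\ge\max_{\x\in S^d}\frac1N\sum_{i=1}^N|\x-\x_i|^s.
$$

{\rm(b)} If $0<s<2$, or $4<s<6$ and $m\ge2$, then
$$
\min_{\x\in S^d}\sum_{i=1}^N\lambda_i|\x-\y_i|^s\le\min_{\x\in S^d}\frac1N\sum_{i=1}^N|\x-\x_i|^s.
$$
In each case, equality holds if and only if \eqref{eqcase} holds.
\end{theorem}

The case $m=1$, $4<s<6$, omitted from (b) concerns regular simplices. With equal weights, the inequality then follows from known max-min results after the substitution $\x\mapsto-\x$; see \cite{Borsimplex,NR1} and \cite[Section 14.2]{BHS}. Taking $m=1$ and $m=2$ in Theorem \ref{pow} gives the following.

\begin{corollary}
Up to isometry, the regular simplex is the only configuration of $d+2$ points on $S^d$ that minimizes $\max_{\x}\sum_i|\x-\y_i|^s$, for every $s>2$. Among configurations of $2d+2$ points, the regular cross-polytope is the only minimizer of this maximum for $s\in(2,4)\cup(6,\infty)$, and the only maximizer of $\min_{\x}\sum_i|\x-\y_i|^s$ for $s\in(0,2)\cup(4,6)$.
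\end{corollary}

It is natural to expect that a sharp configuration is optimal for every $s$ for which Theorem \ref{max} places the extremum at its points. This fails for the member $q=4$ of the family \eqref{GQ}.

\begin{theorem}\label{counter}
Let $\{\x_1,\ldots,\x_{325}\}\subset S^{51}$ be the $2$-sharp configuration of a generalized quadrangle of order $(4,16)$, and let $7\le s<8$. Then $\sum_i|\x-\x_i|^s$ attains its maximum over $S^{51}$ exactly at the points $\x_i$, but there are arbitrarily small perturbations of the configuration with a strictly smaller maximum.
\end{theorem}

The same configuration is optimal for $s=6$, since it is a $3$-design, and for all $s\ge8$, by Theorem \ref{pow}. We do not determine the exact point of $[6,7]$ at which optimality is first lost, nor whether it can be lost for a tight design.

\section{Auxiliary results}

Let $w_d(t)=\gamma_d(1-t^2)^{d/2-1}$ be the probability density of $\x\cdot\y$ for $\x$ uniformly distributed on $S^d$. Let $P_l$ be the polynomials orthogonal with respect to $w_d$, normalized by $P_l(1)=1$. In particular, $P_1(t)=t$ and $P_2(t)=(nt^2-1)/(n-1)$. We expand polynomials as $h=\sum_lh_lP_l$ and call $h$ \emph{positive definite} if all $h_l\ge0$.

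We use the following standard facts \cite{DGS,CK}. If $h$ is positive definite, then every matrix $(h(\z_i\cdot\z_j))$ with $\z_i\in S^d$ is positive semidefinite. Every product $P_kP_l$ is positive definite. The \emph{moments} of a weighted configuration $(\z_i,w_i)$,
$$
M_l:=\sum_{i,j}w_iw_jP_l(\z_i\cdot\z_j),
$$
are non-negative. With equal weights, $M_1=\cdots=M_k=0$ characterizes $k$-designs. For a $k$-design $\{\x_1,\ldots,\x_N\}$ we have
\begin{equation}\label{design}
\sum_{i=1}^Nh(\x\cdot\x_i)=Nh_0,\qquad \x\in S^d,\quad \deg h\le k.
\end{equation}

The first lemma takes the place of the missing degree of exactness in \eqref{design}. It is an analogue of Fej\'er's bound for the sum of squares of fundamental Lagrange polynomials.

\begin{lemma}\label{bessel}
Let $F\not\equiv0$ be a positive definite polynomial, and let $\z_1,\ldots,\z_k\in S^d$ satisfy $F(\z_i\cdot\z_j)=0$ for $i\ne j$. Then
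$$
\sum_{i=1}^kF(\x\cdot\z_i)^2\le F(1)^2,\qquad \x\in S^d.
$$
\end{lemma}

\begin{proof}
Put $\z_0=\x$. The matrix $(F(\z_i\cdot\z_j))_{i,j=0}^k$ is the Gram matrix of vectors ${\bf v}_0,\ldots,{\bf v}_k$ of squared length $F(1)>0$. The vectors ${\bf v}_1,\ldots,{\bf v}_k$ are orthogonal, so Bessel's inequality gives $\sum_{i\ge1}({\bf v}_0\cdot{\bf v}_i)^2\le F(1)|{\bf v}_0|^2$.
\end{proof}

Fix an $m$-sharp configuration $\oo=\{\x_1,\ldots,\x_N\}$ with dot products $-1\le t_1<\cdots<t_m<1$, and put
$$
F_j(t):=\prod_{i=1}^j(t-t_i),\quad 0\le j\le m,\qquad F:=F_m.
$$
The next lemma is due to Cohn and Kumar \cite{CK}. We include a short version of their argument.

\begin{lemma}\label{pd}
For $0\le j\le m$, the coefficients of $P_0,\ldots,P_j$ in $F_j$ are positive.
\end{lemma}

\begin{proof}
Let a measure $\nu$ consist of positive masses at $\tau_1<\cdots<\tau_{k+1}$, and let $q_0,\ldots,q_k$ be its monic orthogonal polynomials. We claim that, for $j\le k$, the product $\prod_{i\le j}(t-\tau_i)$ is a combination of $q_0,\ldots,q_j$ with positive coefficients. We use induction on $k$, the case $k=0$ being trivial.

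The zeros of $q_l$ lie in $(\tau_1,\tau_{k+1})$, so $q_l(\tau_{k+1})>0$. For $j=k$, the product vanishes at all mass points but the last one. Hence its inner product with each $q_l$ is positive. For $j<k$, apply the induction hypothesis to $(\tau_{k+1}-t)\,d\nu$. The $l$-th monic orthogonal polynomial of this measure, $l\le k-1$, is a positive multiple of
$$
\sum_{i=0}^l\frac{q_i(\tau_{k+1})}{\|q_i\|_\nu^2}\,q_i(t),
$$
because this reproducing kernel is $\nu$-orthogonal to $(\tau_{k+1}-t)\pi(t)$ whenever $\deg\pi<l$. The claim follows.

Now take $\nu=N^{-2}\sum_{i,j}\delta_{\x_i\cdot\x_j}$, whose support is $\{t_1,\ldots,t_m,1\}$. By \eqref{design}, it agrees with $w_d(t)\,dt$ on polynomials of degree at most $2m-1$. Therefore $q_l$ is a positive multiple of $P_l$ for $l\le m$.
\end{proof}

For a function $g$ on $[-1,1]$, let $h$ be its Hermite interpolant of degree at most $2m-1$ at the nodes $t_1,t_1,\ldots,t_m,t_m$, and let $r:=g-h$. By \eqref{design}, for every $i$,
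\begin{equation}\label{V}
V(g):=\frac1N\sum_{j=1}^Ng(\x_i\cdot\x_j)=h_0+\frac{r(1)}N.
\end{equation}
The following is the Delsarte--Yudin bound in the form of \cite{CK}, with Newton's formula used as in \cite{CW}. For weighted configurations, see \cite{measures}. We keep the terms $h_lM_l$, since some of the $h_l$ will be negative in our applications.

\begin{lemma}\label{LP}
Let $g\in C[-1,1]\cap C^{2m-1}[-1,1)$ have a derivative $g^{(2m)}\ge0$ on $(-1,1)$.

{\rm(i)} If $k\ge1$ and $g^{(j)}\ge0$ on $[-1,1)$ for $k\le j\le2m-1$, then $h_l\ge0$ for all $l\ge k$.

{\rm(ii)} Every weighted $N$-point configuration $(\y_i,\lambda_i)$ with moments $M_l$ satisfies
$$
\sum_{i,j}\lambda_i\lambda_jg(\y_i\cdot\y_j)\ge V(g)+\sum_{l=1}^{2m-1}h_lM_l.
$$
If $g^{(2m)}>0$ on $(-1,1)$, then equality implies \eqref{eqcase}.
\end{lemma}

\begin{proof}
Newton's formula gives $h=\sum_{j=0}^{2m-1}a_j\pi_j$, where $\pi_{2i}=F_i^2$, $\pi_{2i+1}=F_iF_{i+1}$, and $a_j$ is a divided difference of $g$ of order $j$. The coefficient of $P_{i+i'}$ in $P_iP_{i'}$ is positive. Hence, by Lemma \ref{pd}, the coefficients of $P_0,\ldots,P_j$ in $\pi_j$ are positive. In (i) we have $a_j\ge0$ for $j\ge k$, and the other terms have degree less than $k$. This proves (i).

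The Hermite remainder formula gives $r(t)=g^{(2m)}(\xi)F(t)^2/(2m)!\ge0$ with some $\xi\in(-1,1)$. Thus
$$
\sum_{i,j}\lambda_i\lambda_jr(\y_i\cdot\y_j)\ge r(1)\sum_i\lambda_i^2\ge\frac{r(1)}N.
$$
Adding $\sum_{i,j}\lambda_i\lambda_jh(\y_i\cdot\y_j)=h_0+\sum_{l\ge1}h_lM_l$ gives the inequality in (ii).

If $g^{(2m)}>0$, then $r$ vanishes only at $t_1,\ldots,t_m$. Equality then forces $\lambda_i=1/N$ and $\y_i\cdot\y_j\in\{t_1,\ldots,t_m\}$ for $i\ne j$. Write $\pi_{2m-1}=\sum_lc_lP_l$. This polynomial vanishes at every $t_k$, so
$$
c_0+\sum_{l=1}^{2m-1}c_lM_l=\frac{\pi_{2m-1}(1)}N=c_0,
$$
where the last equality is \eqref{design} for $\oo$. Since all $c_l>0$, the points $\y_i$ form a $(2m-1)$-design. Finally, \eqref{design} applied to $F(t)/(t-t_k)$ shows that $t_k$ occurs equally often in both configurations.
\end{proof}

The last two lemmas compare an extreme value of the potential of an arbitrary configuration with the energy of another configuration, for which $M_1$ or $M_2$ vanishes. In their proofs, $\E$ denotes the average over an index $i$ with weights $w_i$, or over a pair $(i,j)$ with weights $w_iw_j$, and $t_{ij}:=\z_i\cdot\z_j$. Centering a measure by a M\"obius map is an idea that goes back to Hersch \cite{Her}.

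\begin{lemma}\label{mob}
Let $1<p<2$, and let $(\y_i,\lambda_i)$ be a weighted $N$-point configuration whose mass is not concentrated at one point. There is a weighted $N$-point configuration $(\z_i,w_i)$ with $\sum_iw_i\z_i={\bf0}$ such that
$$
\max_{\x\in S^d}\sum_j\lambda_j(1-\x\cdot\y_j)^p\ge\sum_{i,j}w_iw_j(1-\z_i\cdot\z_j)^p.
$$
The inequality is strict unless the two configurations coincide.
\end{lemma}

\begin{proof}
The function ${\bf v}\mapsto\sum_i\lambda_i\big(\sqrt{1+|{\bf v}|^2}+{\bf v}\cdot\y_i\big)^p$ on $\RR^n$ tends to infinity with $|{\bf v}|$, because two distinct points carry positive weight. Write a point of its minimum as ${\bf v}=\e\sinh\theta$ with $\e\in S^d$. For $\z\in S^d$ and $u=\z\cdot\e$, put
$$
J_\theta(\z):=\cosh\theta+u\sinh\theta,\qquad
T_\theta\z:=\frac{\z-u\e+(\sinh\theta+u\cosh\theta)\e}{J_\theta(\z)}.
$$
Direct calculation shows that $T_\theta$ maps $S^d$ onto itself with inverse $T_{-\theta}$, that $J_{-\theta}(T_\theta\z)J_\theta(\z)=1$, and that
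\begin{multline}\label{boost}
J_\theta(\z)J_{-\theta}(\z')\left(1-T_\theta\z\cdot T_{-\theta}\z'\right)\\
=1-\z\cdot\z'+2\sigma(1-uu')+(u-u')\sinh2\theta,
\end{multline}
where $u'=\z'\cdot\e$ and $\sigma:=\sinh^2\theta$.

Let $\z_i=T_\theta\y_i$, and let the weights $w_i$ be proportional to $\lambda_iJ_\theta(\y_i)^p$. The gradient vanishes at the minimum, so
$$
\sum_i\lambda_iJ_\theta(\y_i)^{p-1}(\y_i+\e\tanh\theta)={\bf0}.
$$
Multiplying the $\e$-component by $\cosh\theta$, we get $\E\z_i={\bf0}$.

Put $u_i=\z_i\cdot\e$, $v=\E u_i^2$, and $\Phi_\pm=\E J_{\pm\theta}(\z_i)^p$. Then $\lambda_j=w_jJ_{-\theta}(\z_j)^p/\Phi_-$. Since $p<2$ and $\E u_i=0$,
\begin{equation}\label{Phi}
\Phi_\pm\le\left(\E J_{\pm\theta}(\z_i)^2\right)^{p/2}=(1+\sigma+\sigma v)^{p/2}.
\end{equation}

Denote the maximum in the lemma by $Q$. Average the potential over the points $T_\theta\z_i$ with weights $w_iJ_\theta(\z_i)^p/\Phi_+$. This gives $\Phi_+\Phi_-Q\ge\E D_{ij}^p$, where $D_{ij}\ge0$ is the expression \eqref{boost} at $(\z_i,\z_j)$. We have
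$$
B_{ij}:=\tfrac12(D_{ij}+D_{ji})=(1+\sigma)A_{ij}+\sigma A'_{ij},
$$
where $A_{ij}:=1-t_{ij}$ and $A'_{ij}:=1+t_{ij}-2u_iu_j$. Here $A'_{ij}\ge0$, because $t_{ij}-2u_iu_j$ is the dot product of $\z_i$ with a reflection of $\z_j$. By convexity,
\begin{equation}\label{QB}
\Phi_+\Phi_-Q\ge\E B_{ij}^p.
\end{equation}

Using $\E\z_i={\bf0}$ and $(t_{ij}-u_iu_j)^2\le(1-u_i^2)(1-u_j^2)$, we find
$$
\E A_{ij}A'_{ij}=1+v^2-\E(t_{ij}-u_iu_j)^2\ge1+v^2-(1-v)^2=2v.
$$
Since $0\le A_{ij}\le2$ and $\E A_{ij}=1$, it follows that
$$
\E A_{ij}^{p-1}A'_{ij}\ge2^{p-2}\,\E A_{ij}A'_{ij}\ge2^{p-1}v\ge v\,\E A_{ij}^p.
$$
H\"older's inequality now gives
\begin{equation}\label{holder}
\left(\E B_{ij}^p\right)^{1/p}\left(\E A_{ij}^p\right)^{1-1/p}\ge\E A_{ij}^{p-1}B_{ij}\ge(1+\sigma+\sigma v)\,\E A_{ij}^p.
\end{equation}
Combining \eqref{Phi}, \eqref{QB}, and \eqref{holder}, we obtain $Q\ge\E A_{ij}^p$.

If $\theta=0$, the two configurations coincide. Let $\theta\ne0$. If $v>0$, then \eqref{Phi} is strict. If $v=0$, then H\"older's inequality is strict, because $A_{ii}=0$ and $B_{ii}=2\sigma>0$ whenever $w_i>0$.
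\end{proof}

For $2<p<3$, Taylor's formula gives
\begin{equation}\label{H}
\begin{gathered}
K(t):=(1-t)^p=1-pt+t^2H(t),\\
H(t)=p(p-1)\int_0^1(1-\tau)(1-\tau t)^{p-2}\,d\tau.
\end{gathered}
\end{equation}
The function $H$ is strictly decreasing and concave on $[-1,1]$. From $K(1)=K'(1)=0$ we get $H(1)=p-1$ and $H'(1)=2-p$. In particular, $|H'|\le p-2$.

\begin{lemma}\label{iso}
Let $2<p<3$, and let $(\y_i,\lambda_i)$ be a weighted $N$-point configuration whose points of positive weight span $\RR^n$. There are a number $L\ge1$ and a weighted $N$-point configuration $(\z_i,w_i)$, with moments $M_l$, such that $M_2=0$ and
\begin{multline*}
L^2\min_{\x\in S^d}\sum_j\lambda_jK(\x\cdot\y_j)\\
\le\sum_{i,j}w_iw_jK(\z_i\cdot\z_j)+\frac p2M_1+(L^2-1)\left(1+\frac{p-1}n\right).
\end{multline*}
If $L=1$, the two configurations coincide.
\end{lemma}

\begin{proof}
We pass to the isotropic position. Put
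$$
A=\Big(n\sum_i\lambda_i\y_i\y_i^T\Big)^{-1/2},\quad
\beta_i=\frac1{|A\y_i|},\quad \z_i=\beta_iA\y_i,\quad w_i=\frac{\lambda_i}{\beta_i^2}.
$$
Then $\sum_iw_i\z_i\z_i^T=I/n$. Hence $\sum_iw_i=1$ and $M_2=0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{frame}
|\E\gamma_i\z_i|^2\le\tfrac1n\E\gamma_i^2\qquad\text{for all real }\gamma_1,\ldots,\gamma_N.
\end{equation}
Let $\alpha_i=|A\z_i|$, $\y_i^*=A\z_i/\alpha_i$, and $\rho_{ij}=\alpha_i\beta_j$. Then $\y_i^*\cdot\y_j=t_{ij}/\rho_{ij}$. Taking $i=j$ shows that $\alpha_i\beta_i\ge1$. Since $\E\beta_i^2=1$, we have
$$
L:=(\E\alpha_i^2)^{1/2}\ge\E\alpha_i\beta_i\ge1.
$$
If $L=1$, then $\alpha_i=\beta_i=1$ and $\y_i^*=\y_i$ whenever $w_i>0$. In that case $A^2$ fixes a spanning set, so $A=I$ and the configurations coincide.

Denote the minimum in the lemma by $R$. Put ${\bf a}=\E\alpha_i\z_i/L$, ${\bf b}=\E\beta_i\z_i$, and ${\bf c}=\E\z_i$, so that $M_1=|{\bf c}|^2$. Averaging the potential over the points $\y_i^*$ with weights $w_i\alpha_i^2/L^2$ gives
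\begin{equation}\label{R}
L^2R\le\E\rho_{ij}^2K(t_{ij}/\rho_{ij})=L^2-pL\,{\bf a}\cdot{\bf b}+\E t_{ij}^2H(t_{ij}/\rho_{ij}).
\end{equation}

We first estimate the last term. Since $\rho_{ij}\rho_{ji}\ge1$ and $1-1/\rho\le\rho-1$ for $\rho>0$,
$$
\left|\rho_{ij}^{-1}+\rho_{ji}^{-1}-2\right|\le\rho_{ij}+\rho_{ji}-2.
$$
By concavity, $H(t/\rho)\le H(t)+tH'(t)(\rho^{-1}-1)$ whenever $t$ and $t/\rho$ lie in $[-1,1]$. Pairing the terms $(i,j)$ and $(j,i)$, we obtain
\begin{equation}\label{quad}
\begin{split}
\E t_{ij}^2\big(H(t_{ij}/\rho_{ij})-H(t_{ij})\big)&\le(p-2)\,\E t_{ij}^2(\rho_{ij}-1)\\
&\le(p-2)\frac{L-1}n\le(p-2)\frac{L^2-1}{2n}.
\end{split}
\end{equation}
The second inequality uses $\sum_jw_jt_{ij}^2=1/n$, which gives
$$
\E t_{ij}^2\alpha_i\beta_j\le\left(\E t_{ij}^2\alpha_i^2\right)^{1/2}\left(\E t_{ij}^2\beta_j^2\right)^{1/2}=L/n.
$$

For the middle term of \eqref{R}, put ${\bf u}=({\bf a}+{\bf b})/2$ and ${\bf v}=({\bf a}-{\bf b})/2$. Then ${\bf a}\cdot{\bf b}=|{\bf u}|^2-|{\bf v}|^2$ and $\frac12|{\bf c}|^2\le|{\bf u}|^2+|{\bf c}-{\bf u}|^2$. Using $L\ge1$, then \eqref{frame}, and then $\E\alpha_i\cdot\E\beta_i\ge(\E\sqrt{\alpha_i\beta_i})^2\ge1$, we get
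\begin{equation}\label{lin}
\begin{split}
\tfrac12|{\bf c}|^2-L\,{\bf a}\cdot{\bf b}
&\le L\left(|{\bf c}-{\bf u}|^2+|{\bf v}|^2\right)
=\frac L2\left(|{\bf c}-{\bf a}|^2+|{\bf c}-{\bf b}|^2\right)\\
&\le\frac Ln\left(2-\frac{\E\alpha_i}L-\E\beta_i\right)
\le\frac{2(L-\sqrt L)}n\le\frac{L^2-1}{2n}.
\end{split}
\end{equation}
The last step holds because $(\sqrt L+1)(L+1)\ge4\sqrt L$.

Finally, $\E t_{ij}^2H(t_{ij})=\E K(t_{ij})-1+p|{\bf c}|^2$. Substituting this, \eqref{quad}, and \eqref{lin} into \eqref{R} proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{max}, \ref{pol}, and \ref{ker}}

In this section $g(t)=f(2-2t)$, so that $f(|\x-\y|^2)=g(\x\cdot\y)$.

\begin{proof}[Proof of Theorem \ref{max}]
We have $r=\varphi F^2$, where $\varphi(t)$ is the divided difference $g[t_1,t_1,\ldots,t_m,t_m,t]$. The derivative $g^{(2m)}$ is non-negative and non-decreasing on $[-1,1)$. By the Hermite--Genocchi formula, so is $\varphi$. Since $\varphi=r/F^2$ near $t=1$, it extends continuously to that point. Lemmas \ref{bessel} and \ref{pd} give
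\begin{equation}\label{rsum}
\sum_{i=1}^Nr(\x\cdot\x_i)\le\varphi(1)\sum_{i=1}^NF(\x\cdot\x_i)^2\le\varphi(1)F(1)^2=r(1),\qquad\x\in S^d.
\end{equation}
By \eqref{design}, it follows that $p_f(\x,\oo)\le Nh_0+r(1)=NV(g)$. By \eqref{V}, this value is taken at every point of $\oo$.

If $f^{(2m)}$ is strictly decreasing, then $\varphi$ is strictly increasing and $r(1)>0$. Let $\x\notin\oo$. Either all $F(\x\cdot\x_i)$ vanish, and the second inequality in \eqref{rsum} is strict, or one of them does not, and the first inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pol}]
As in \cite{Bor}, we bound the maximum below by an average. By Lemma \ref{LP} with $k=1$ and Theorem \ref{max},
\begin{equation}\label{chain}
\max_{\x\in S^d}\sum_j\lambda_jg(\x\cdot\y_j)\ge\sum_{i,j}\lambda_i\lambda_jg(\y_i\cdot\y_j)\ge V(g)=\frac1NQ_f(\oo;S^d).
\end{equation}
If $f^{(2m)}>0$ on $(0,4)$, equality in \eqref{mainineq} forces equality in Lemma \ref{LP}(ii), and hence \eqref{eqcase}. The converse follows from Theorem \ref{max}, since $V(g)$ depends on the configuration only through $N$ and $t_1,\ldots,t_m$.
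\end{proof}

\begin{proof}[Proof of Theorem \ref{ker}]
Let $\{\x_1,\ldots,\x_N\}$ be a Kerdock configuration. For every $i$,
$$
\sum_j(\x_i\cdot\x_j)^2=n+2=\frac Nn,\qquad\sum_j(\x_i\cdot\x_j)^4=3=\frac{3N}{n(n+2)}.
$$
These are $N$ times the corresponding moments of $w_d$. Hence $M_2=M_4=0$, and the configuration, being antipodal, is a $5$-design.

By Bernstein's theorem, $g(t)=\sum_{k\ge0}a_kt^k$ on $(-1,1)$ with all $a_k\ge0$. Since $g$ is continuous at $1$, the series converges uniformly on $[-1,1]$. Odd powers have zero potential, so it suffices to treat $g(t)=t^{2k}$. Interpolating $u^k$ at the nodes $0,1/n,1/n$ and setting $u=t^2$, we obtain
$$
t^{2k}=\pi(t)+\psi(t^2)G(t)^2,\qquad G(t):=t^3-t/n,
$$
where $\deg\pi\le4$ and $\psi$ is non-negative and non-decreasing on $[0,1]$.

The polynomial $G$ is positive definite, because $t^3-3t/(n+2)$ is a positive multiple of $P_3$ and $3/(n+2)\ge1/n$. Lemma \ref{bessel}, applied to one point from each antipodal pair, gives
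$$
\sum_i(\x\cdot\x_i)^{2k}\le\sum_i\pi(\x\cdot\x_i)+2\psi(1)G(1)^2.
$$
The right-hand side is constant on $S^d$, and equality holds at every $\x=\x_j$. This proves the first assertion.

For $n=16$, the configuration is universally optimal by \cite{CLL}. By continuity, it minimizes the energy among multisets too. Therefore, for any $\omega_N=\{\y_1,\ldots,\y_N\}$,
$$
Q_f(\omega_N;S^{15})\ge\frac1N\sum_{i,j}g(\y_i\cdot\y_j)\ge\frac1N\sum_{i,j}g(\x_i\cdot\x_j)=\max_{\x\in S^{15}}\sum_jg(\x\cdot\x_j),
$$
which is the second assertion.
\end{proof}

\section{Proof of Theorem \ref{pow}}

Put $p=s/2$ and $K(t)=(1-t)^p$, so that $|\x-\y|^s=2^pK(\x\cdot\y)$. In each case below, the extreme value for $\oo$ depends on the configuration only through $N$ and $t_1,\ldots,t_m$. Hence \eqref{eqcase} implies equality, and we need only prove the inequality and the converse implication.

\medskip\noindent
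\emph{The cases $0<s<2$ and large $s$.}
For $0<s<2$, apply Theorem \ref{pol} to $f(t)=-t^p$. For $s\ge4m$, replace $\x$ by $-\x$ and apply Theorem \ref{pol} to $f(t)=(4-t)^p$.

Let $\oo$ be antipodal and $2m-1<p<2m$, and take $f(t)=(4-t)^p$ again. By \cite[Theorem 2.4]{Bor}, the potential of an antipodal $m$-sharp configuration is largest at its points whenever $f$ is continuous on $[0,4]$, differentiable on $(0,4)$, and has a convex derivative $f^{(2m-2)}$ there. This applies to our $f$. Lemma \ref{LP} with $k=1$ applies to $g(t)=(2+2t)^p$, and $g^{(2m)}>0$ on $(-1,1)$. Thus \eqref{chain} and the discussion of equality after it remain valid.

\medskip\noindent
\emph{The case $2<s<4$.}
The function $g=K$ has $g^{(j)}>0$ on $[-1,1)$ for all $j\ge2$. By Theorem \ref{max}, the maximum of $\frac1N\sum_iK(\x\cdot\x_i)$ is $V(K)$, which is less than $2^p$. A competitor concentrated at one point has maximum $2^p$. For any other competitor, take $(\z_i,w_i)$ from Lemma \ref{mob}. It has $M_1=0$, and $h_l\ge0$ for $l\ge2$ by Lemma \ref{LP}(i). Hence
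$$
\max_{\x\in S^d}\sum_j\lambda_jK(\x\cdot\y_j)\ge\sum_{i,j}w_iw_jK(\z_i\cdot\z_j)\ge V(K).
$$
If both inequalities are equalities, then the two weighted configurations coincide, and Lemma \ref{LP}(ii) gives \eqref{eqcase}.

\medskip\noindent
\emph{The case $4<s<6$, $m\ge2$.}
Now $g=-K$ has $g^{(j)}>0$ on $[-1,1)$ for all $j\ge3$. By Theorem \ref{max}, the minimum of $\frac1N\sum_iK(\x\cdot\x_i)$ is $V(K)$. Since $\oo$ is a $2$-design and $t_1<0$, formula \eqref{H} gives
\begin{equation}\label{Vlow}
V(K)>1+\frac{H(1)}n=1+\frac{p-1}n.
\end{equation}
Let $h$ be the interpolant of $g$ and $r=g-h\ge0$. By Lemma \ref{LP}(i), $h_l\ge0$ for $l\ge3$. We claim that also
\begin{equation}\label{h1}
h_1\ge p/2.
\end{equation}

Since $\oo$ is a $3$-design, we may apply \eqref{design} at $\x=\x_1$ to $t^2(1+t)$ and to $t(1-t^2)$. The first polynomial gives $N\ge2n$. The second gives $t_m\ge0$, since otherwise all dot products of distinct points would equal $-1$, contrary to $m\ge2$.

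Put $u=1-t_m\in(0,1]$ and write $h(1)$ by Newton's formula with the nodes in decreasing order. The terms of degree at least three are non-negative. Since $g'''>0$, we have $g[t_m,t_m,t_{m-1}]\ge g[0,0,-1]=-H(-1)$. Therefore
$$
r(1)=-h(1)\le H(-1)u^2-(p-1)u^p.
$$
The right-hand side increases on $[0,1]$, because $2H(-1)\ge2H(0)=p(p-1)$. Hence
$$
r(1)\le H(-1)-(p-1)=2^p-2p\le2.
$$
Averaging \eqref{rsum} over the sphere gives $\int_{-1}^1rw_d\,dt\le r(1)/N\le1/n$. Also, $\int_{-1}^1t^3Hw_d\,dt\le0$, because $H$ decreases and $w_d$ is even. Consequently,
$$
h_1=n\int_{-1}^1t(g-r)w_d\,dt
=p-n\int_{-1}^1t^3Hw_d\,dt-n\int_{-1}^1t\,r\,w_d\,dt\ge p-1,
$$
which proves \eqref{h1}.

Let $R=\min_{\x}\sum_j\lambda_jK(\x\cdot\y_j)$. If the points of positive weight do not span $\RR^n$, a unit vector orthogonal to them shows that $R\le1<V(K)$. Otherwise, take $(\z_i,w_i)$ and $L$ from Lemma \ref{iso}. Since $M_2=0$, Lemma \ref{LP}(ii) and \eqref{h1} give
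$$
\sum_{i,j}w_iw_jK(\z_i\cdot\z_j)+\frac p2M_1\le V(K).
$$
By Lemma \ref{iso} and \eqref{Vlow},
$$
L^2R\le V(K)+(L^2-1)\left(1+\frac{p-1}n\right)\le L^2V(K).
$$
Thus $R\le V(K)$. If equality holds, then $L=1$, since \eqref{Vlow} is strict. The two weighted configurations then coincide and attain equality in Lemma \ref{LP}(ii), which gives \eqref{eqcase}. \qed

\section{Proof of Theorem \ref{counter}}

We recall the structure of the configuration \cite{CGS,CK}. A generalized quadrangle of order $(4,16)$ has $N=325$ points and $1105$ lines. Each line has $5$ points, each point is on $17$ lines, and two points lie on at most one line. A point off a line is collinear with exactly one point of that line. The collinearity graph is connected, and its adjacency matrix $A$ has eigenvalues $68$, $3$, and $-17$. The points correspond to unit vectors $\x_i\in\RR^{52}$ forming a $3$-design. The dot product of two distinct vectors is $a=-1/4$ for collinear points and $b=1/16$ otherwise.

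The vectors of a line $\ell$ form a regular simplex with sum zero in a $4$-dimensional subspace $W_\ell$. The values of the dot products give two facts:
\begin{itemize}
\item[(A)] $\sum_{j\in\ell}({\bf v}\cdot\x_j)\x_j=\frac54{\bf v}$ for ${\bf v}\in W_\ell$;
\item[(B)] if $i\notin\ell$ is collinear with $k\in\ell$, then the orthogonal projection of $\x_i$ onto $W_\ell$ is $-\x_k/4$.
\end{itemize}

Let $p=s/2\in[7/2,4)$, $g(t)=(1-t)^p$, and $U(\x)=\sum_jg(\x\cdot\x_j)$. Then $g\in C^3[-1,1]$ and $g'(1)=g''(1)=0$. Since $g^{(4)}$ is positive and strictly increasing on $[-1,1)$, Theorem \ref{max} shows that $U$ attains its maximum $M$ exactly at the points $\x_i$. We construct a perturbation that lowers all these maxima to second order.

\medskip\noindent
\emph{Step 1: the Hessian of $U$.}
By (B), the $17$ three-dimensional spaces $W_\ell\cap\x_i^\perp$, $\ell\ni i$, are mutually orthogonal. Hence they span $\x_i^\perp$. Let $\zeta\perp\x_i$. By (A), the sum of $(\zeta\cdot\x_j)^2$ over the points collinear with $i$ is $\frac54|\zeta|^2$. The sum over all points is $\frac{25}4|\zeta|^2$, so the non-collinear points contribute $5|\zeta|^2$. There are $68$ collinear and $256$ non-collinear points. Therefore
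\begin{equation}\label{hess}
U\left(\frac{\x_i+\zeta}{|\x_i+\zeta|}\right)=M-\frac\kappa2|\zeta|^2+O(|\zeta|^3),
\end{equation}
where
$$
\kappa=-17g'(a)+16g'(b)-\tfrac54g''(a)-5g''(b).
$$

\medskip\noindent
\emph{Step 2: the direction of the perturbation.}
For each line $\ell$, consider the symmetric operators $E_\ell$ on $\RR^{52}$ that vanish on $W_\ell^\perp$ and satisfy $\x_j\cdot E_\ell\x_j=0$ for $j\in\ell$. They form a space of dimension at least $10-5=5$. Since $5\cdot1105>52\cdot53/2$, we can choose the $E_\ell$, not all zero, with $\sum_\ell E_\ell=0$. Put
$$
\xi_j:=\sum_{\ell\ni j}E_\ell\x_j\in\x_j^\perp.
$$
If $j,k$ are distinct points of $\ell$, then (B) shows that $\x_k\cdot\xi_j=\x_k\cdot E_\ell\x_j$. Hence not all $\xi_j$ vanish.

The first variation of the potential in the direction $(\xi_j)$ is
$$
D(\x)=\sum_jg'(\x\cdot\x_j)\,\x\cdot\xi_j=\sum_\ell D_\ell(\x),
$$
where $D_\ell(\x):=\sum_{j\in\ell}g'(\x\cdot\x_j)\,\x\cdot E_\ell\x_j$. Its gradient is the sum of
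$$
\nabla D_\ell(\x)=\sum_{j\in\ell}g'(\x\cdot\x_j)E_\ell\x_j+\sum_{j\in\ell}g''(\x\cdot\x_j)(E_\ell\x\cdot\x_j)\x_j.
$$
Evaluate this at $\x=\x_i$.

If $i\in\ell$, the first sum is $-g'(a)E_\ell\x_i$. In the second sum the term $j=i$ vanishes, so by (A) it equals $\frac54g''(a)E_\ell\x_i$.

If $i\notin\ell$ is collinear with $k\in\ell$, then $E_\ell\x_k=-4E_\ell\x_i$ by (B). The first sum is then $-4(g'(a)-g'(b))E_\ell\x_i$. In the second sum the term $j=k$ vanishes, so it equals $\frac54g''(b)E_\ell\x_i$.

In both cases $\x_i\cdot E_\ell\x_i=0$. Since $D_\ell(\x_i)$ is the dot product of $\x_i$ with the first sum, it vanishes. Using $\sum_{\ell\not\ni i}E_\ell\x_i=-\xi_i$, we obtain
\begin{equation}\label{mu}
D(\x_i)=0,\qquad\nabla D(\x_i)=\mu\,\xi_i,
\end{equation}
where
$$
\mu=3g'(a)-4g'(b)+\tfrac54\left(g''(a)-g''(b)\right).
$$

With $C=p(5/4)^{p-1}$ and $\rho=(3/4)^{p-2}$, we have
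$$
\kappa=C\big(18-p-4(p+2)\rho\big),\qquad\mu=-C(4-p)(1-\rho).
$$
Consequently,
\begin{equation}\label{gap}
\kappa-|\mu|=C\big(14-(5p+4)\rho\big)>0.
\end{equation}
Indeed, $(5p+4)\rho$ decreases for $p\ge7/2$, because $5/(5p+4)<1/4<\ln(4/3)$. At $p=7/2$ it equals $129\sqrt3/16$, which is less than $14$ since $3\cdot129^2=49923<50176=224^2$.

\medskip\noindent
\emph{Step 3: equalizing the maxima.}
For $\eta=(\eta_j)$ with $\eta_j\perp\x_j$, define
$$
(\Lambda\eta)_i:=\sum_jg'(\x_i\cdot\x_j)\,\x_i\cdot\eta_j.
$$
We claim that the range of $\Lambda$ contains every vector in $\RR^N$ with zero sum. It suffices to show that any vector $w$ orthogonal to the range is constant.

Take distinct points $j,k,k'$ of one line. Let $\eta_j=\x_k-\x_{k'}$, and let all other components of $\eta$ vanish. Then $\x_i\cdot\eta_j$ equals $5/4$ for $i=k$ and $-5/16$ for the points off the line that are collinear with $k$. It has the opposite values for $k'$ in place of $k$, and is zero for all remaining points. The points off the line that contribute are not collinear with $j$. So $w\cdot\Lambda\eta=0$ says that the vector
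$$
\big(4g'(a)I-g'(b)(A+I)\big)w
$$
has equal entries at $k$ and $k'$. By connectedness, this vector is constant. On the orthogonal complement of the constants, the matrix in parentheses has eigenvalues $4g'(a)-4g'(b)$ and $4g'(a)+16g'(b)$. Both are negative, so $w$ is constant, as claimed.

\medskip\noindent
\emph{Step 4: the second-order expansion.}
Put
$$
\y_j(\varepsilon)=\frac{\x_j+\varepsilon\xi_j+\varepsilon^2\eta_j}{|\x_j+\varepsilon\xi_j+\varepsilon^2\eta_j|},\qquad
U_\varepsilon(\x)=\sum_jg(\x\cdot\y_j(\varepsilon)).
$$
By \eqref{hess} and \eqref{mu}, for $\zeta\perp\x_i$,
\begin{multline}\label{exp}
U_\varepsilon\left(\frac{\x_i+\zeta}{|\x_i+\zeta|}\right)
=M-\frac\kappa2|\zeta|^2+\varepsilon\mu\,\xi_i\cdot\zeta\\
+\varepsilon^2\big(c_i+(\Lambda\eta)_i\big)+O\big((|\varepsilon|+|\zeta|)^3\big),
\end{multline}
where the $c_i$ do not depend on $\eta$. For $\eta=0$, the identity $\sum_iU_\varepsilon(\x_i)=\sum_jU(\y_j(\varepsilon))$ and \eqref{hess} give $\sum_ic_i=-\frac\kappa2\sum_j|\xi_j|^2$.

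The maximum over $\zeta$ of the quadratic terms in \eqref{exp} is
$$
\varepsilon^2\left(c_i+\frac{\mu^2}{2\kappa}|\xi_i|^2+(\Lambda\eta)_i\right).
$$
By Step 3, we can choose $\eta$ so that, for every $i$, the expression in parentheses equals
$$
\delta:=\frac{\mu^2-\kappa^2}{2\kappa N}\sum_j|\xi_j|^2.
$$
By \eqref{gap}, $\delta<0$. Thus, for each $i$, the quadratic form in $(\varepsilon,\zeta)$ in \eqref{exp} is negative definite. It follows that $U_\varepsilon<M$ on a fixed neighborhood of each $\x_i$ for all sufficiently small $\varepsilon\ne0$. Outside these neighborhoods, $U$ is bounded above by a constant less than $M$, and $U_\varepsilon\to U$ uniformly. Hence $\max_{S^{51}}U_\varepsilon<M$ for all sufficiently small $\varepsilon\ne0$. \qed

\end{document}
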